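\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\zooming}{\texttt{AgnosticZooming}}
\newcommand{\Xcand}{X_{\mathtt{cand}}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\vw}{\mathtt{VirtWidth}}
\newcommand{\confC}{c_{\mathtt{rad}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hF}{\widehat F}
\newcommand{\hU}{\widehat U}
\newcommand{\hV}{\widehat V}
\newcommand{\hP}{\widehat P}

\title{Adaptive Contract Design Revisited:\\
A Short Proof of the Regret Bound for Agnostic Zooming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

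\begin{abstract}
A requester who pays for crowdsourced work according to its quality must learn a good contract without seeing the workers' effort. Ho, Slivkins and Vaughan introduced \zooming\ for this problem and proved an instance-dependent regret bound. We give a short, self-contained proof of this bound for the unmodified algorithm. The idea is to estimate the tail probabilities of the outcome, in which all of the algorithm's statistics are linear. One concentration bound and one inequality then control the index from both sides, and one charging rule finishes the proof.

The printed statement needs one correction: its sum over scales must also include the scale $2$. We show that the statement is false without this term. The regret bound in terms of the width dimension is unaffected.
\end{abstract}

\section{Introduction}

In a crowdsourcing market, a requester can encourage effort by paying more for better work. The right payments depend on the workers' costs and abilities, which are unknown and must be learned from the outcomes. \citet{HSV}, henceforth HSV, formalized this as \emph{dynamic contract design}, a bandit problem whose arms are contracts. Their algorithm, \zooming, covers the contract space with cubes, and subdivides a cube once its \emph{virtual width} is measurably large. Their main theorem bounds regret by counting the cubes that are both wide and near-optimal.

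The original proof consists of three lemmas, seven claims and a list of invariants. Its probabilistic part treats average utilities and width estimates separately. The latter, which is only sketched, needs a second confidence radius, an event on how often each corner of a cube is sampled, and a case split on the sample size. Its counting part distinguishes leaves from internal cells.

We prove the theorem with four short lemmas, using only Hoeffding's inequality from outside. There are three simplifications.
\begin{itemize}
\item \emph{One concentration bound.} We only estimate the probability that the outcome reaches a given level. The randomness in the number of samples is absorbed into the summands, so the sample counts need no analysis of their own.
\item \emph{One inequality for the index.} Lemma~\ref{lm:bracket} compares the observed utility of a cell directly with the utility of any contract in it. It yields both the upper and the lower bound on the index, without passing through the cell's mean utility or its true width.
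\item \emph{One charging rule.} Apart from a constant number of cells at the top of the tree, every cell is charged to its parent, whether or not it is a leaf.
\end{itemize}
The argument also accounts for the fact that a corner of a cell can pay more than $1$, which the original concentration step does not track. It does so without enlarging the algorithm's confidence radius.

\xhdr{Related work.}
The closest work is HSV, which contains the only earlier proof of the theorem that we know; we refer throughout to its July 2015 arXiv version. The model, the algorithm and the argument for Lemma~\ref{lm:mono} are theirs. So is the overall plan, in which one conditions on a clean execution, uses optimism, and groups cells by badness. They also charge leaves to their parents.

This plan descends from the zooming algorithm of \citet{KSU}, and counting the children of near-optimal cells also appears in \citet{BMSS}. Reward tapes, and restricting the union bound to the arms actually played, are standard \citep{KSU,Slivkins}. So is rewriting a deviation of a ratio as a deviation of a sum. Tail probabilities appear in HSV's proof of their width lemma, and \citet{CCDH} use them to learn contracts.

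Later work analyzes other algorithms. \citet{Zhu} and \citet{ASZ} obtain worst-case regret bounds without stochastic dominance, and \citet{PS} extend adaptive discretization to adversarial rewards. These results do not give the instance-dependent guarantee for \zooming.

\section{The setting: dynamic contract design}

\xhdr{Static model.}
The outcomes are $0,1,\ldots,m$, in order of non-decreasing value to the requester. Values lie in $[0,1]$, and the null outcome $0$ has value $0$. We write values and payments as vectors of increments. Thus outcome $\pi$ has value $v_1+\dots+v_\pi$, where $v\succeq 0$ and $\|v\|_1\le 1$; here $\preceq$ is the coordinatewise order. A \emph{contract} $x\in[0,1]^m$ pays $x_1+\dots+x_\pi$ for outcome $\pi$. It is \emph{bounded} if $\|x\|_1\le1$.

For a worker of type $i$, effort level $e$ has a cost $c_i(e)$ and a \emph{tail vector} $F_i(e)\in[0,1]^m$, whose $\pi$-th coordinate is the probability of an outcome $\ge\pi$. The null effort level is free and yields the null outcome. Offered $x$, the worker picks an effort level that maximizes $x\cdot F_i(e)-c_i(e)$.

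\xhdr{Assumptions.}
We make the two assumptions of HSV. \emph{First-order stochastic dominance (FOSD)}: any two tail vectors of one type are comparable under $\preceq$. \emph{Consistent tie-breaking}: if two distinct effort levels are both optimal under each of two contracts, a worker does not pick one under the first contract and the other under the second.

\xhdr{Dynamic model.}
In each of $T$ rounds the requester posts a contract, a worker's type is drawn independently from a fixed unknown distribution, and the requester sees only the outcome. Let $F(x)$ be the tail vector of the chosen effort level under $x$, averaged over types. The requester's expected value, payment and utility are
\[
V(x)=v\cdot F(x),\qquad P(x)=x\cdot F(x),\qquad U(x)=V(x)-P(x).
\]
Fix a set $\Xcand$ of bounded contracts, called \emph{candidates}. Let $\OPT=\sup_{x\in\Xcand}U(x)$, and let $\Delta(x)=\OPT-U(x)$ be the \emph{badness} of $x$. If $x_t$ is the contract posted in round $t$, the regret is $R(T|\Xcand)=\E\sum_{t}\Delta(x_t)$. We assume $|\Xcand|\ge2$, since with a single candidate the algorithm below has zero regret.

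\section{The algorithm: \zooming}

\subsection{Discretization of the action space}

The \emph{quadrants} of a closed cube are the $2^m$ closed cubes obtained by halving each side. The \emph{root} $[0,1]^m$ is a \emph{cell}, and so is each quadrant of a cell that contains a candidate. (HSV call these cells feasible.) Let $x^-=x^-(C)$ and $x^+=x^+(C)$ be the minimal and maximal corners of a cell $C$.

A cell with exactly one candidate is \emph{atomic}, and this candidate is its only \emph{anchor}. Any other cell is \emph{composite}. Its anchors are $x^-$ and $x^+$, and its virtual width is
\[
\vw(C)=\bigl(V(x^+)+P(x^+)\bigr)-\bigl(V(x^-)+P(x^-)\bigr).
\]

\subsection{Description of the algorithm}

Fix a constant $\confC\ge16$ and let $r(n)=\sqrt{\confC\log(T)/n}$. Consider a cell $C$ that has been selected $n\ge1$ times, and let $\hU$ be the average utility in these rounds. For an anchor $a$, let $\hF(a)$ be the empirical tail vector over those of the $n$ rounds in which $a$ was posted.\footnote{If there are no such rounds, put $\hF(a)=0$. HSV leave this case unspecified; our proof works with any default vector in $[0,1]^m$.} For composite $C$, the average values and payments at the two anchors, and the estimated virtual width, are
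\[
\hV^\pm=v\cdot\hF(x^\pm),\qquad \hP^\pm=x^\pm\cdot\hF(x^\pm),\qquad
W=(\hV^++\hP^+)-(\hV^-+\hP^-).
\]
The \emph{index} of $C$ is
\[
I(C)=\begin{cases}\hU+r(n)&\text{if $C$ is atomic},\\ \hU+W+5\,r(n)&\text{if $C$ is composite}.\end{cases}
\]
A cell that has not yet been selected has index $+\infty$. At the start, only the root is \emph{active}.

\xhdr{Selection rule.} In each round, select an active cell $C$ of largest index and post one of its anchors, chosen uniformly at random.

\xhdr{Zooming rule.} If $C$ is composite and its updated statistics satisfy $W>5\,r(n)$, then \emph{zoom in}: deactivate $C$ and activate those of its quadrants that contain a candidate. We call $C$ their \emph{parent}.

\vspace{2mm}
Note that the active cells always cover $\Xcand$.

\subsection{What the anchors reveal about a cell}

The assumptions on workers enter only through the following lemma.

\begin{lemma}\label{lm:mono}
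If $x\preceq x'$ then $F(x)\preceq F(x')$.
\end{lemma}
\begin{proof}
Let type $i$ pick $e$ under $x$ and $e'$ under $x'$, and put $d=F_i(e)-F_i(e')$. It suffices to show that $d\preceq0$. If not, then $e\ne e'$, and $d\succeq0$ by FOSD. The optimality of the two choices gives
\[
x\cdot d\;\ge\; c_i(e)-c_i(e')\;\ge\; x'\cdot d\;\ge\; x\cdot d.
\]
So equality holds throughout, and both effort levels are optimal under both contracts. This violates consistent tie-breaking.
\end{proof}

Hence $V$ and $P$ are non-decreasing, and on a composite cell $U$ takes values in the interval $[V(x^-)-P(x^+),\,V(x^+)-P(x^-)]$, whose length is the virtual width. As the root contains all candidates,
\begin{equation}\label{eq:root}
\Delta(x)\le\vw([0,1]^m)\le m+1\qquad\text{for every contract $x$}.
\end{equation}

The next lemma is the key step. Write $b(x)=\max(1,\|x\|_1)$, so that $b(x)\le m$ always and $b(x)=1$ for candidates.

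\begin{lemma}\label{lm:bracket}
Let $C$ be a composite cell with $\|\hF(x^\pm)-F(x^\pm)\|_\infty\le r$ at both anchors. Then
\[
|\hU-U(x)|\le W+4\,b(x)\,r\qquad\text{for every $x\in C$}.
\]
\end{lemma}
\begin{proof}
Let $\eta=b(x)\,r$. By Lemma~\ref{lm:mono},
\[
\hP^+\;\ge\; x\cdot\hF(x^+)\;\ge\; x\cdot F(x^+)-\eta\;\ge\; P(x)-\eta.
\]
Arguing in the same way at $x^-$, and with $v$ in place of the payments, we get
\[
\hV^--\eta\le V(x)\le\hV^++\eta,\qquad\quad \hP^--\eta\le P(x)\le\hP^++\eta.
\]
The slacks in these four inequalities are non-negative and sum to $W+4\eta$. The number $\hV^+-\hP^+-U(x)$ is the difference of the two right-hand slacks, and $\hV^--\hP^--U(x)$ is the difference of the two left-hand slacks. So both have absolute value at most $W+4\eta$. Finally, $\hU-U(x)$ is a convex combination of these two numbers.
\end{proof}

\section{The regret bound and discussion}

Let $X_\eps=\{x\in\Xcand:\Delta(x)\le\eps\}$. For $Y\subset\Xcand$, let $N_\eps(Y)$ be the number of composite cells that intersect $Y$ and have virtual width at least $\eps$.

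\begin{theorem}\label{thm:main}
Assume FOSD and consistent tie-breaking, and let $\beta_0=1/162$. For every candidate set $\Xcand$, every $T\ge2$ and every $\delta>0$, \zooming\ satisfies
\begin{equation}\label{eq:main}
R(T|\Xcand)\le\delta T+O(\log T)\sum_{\eps=2^{-j}\ge\delta:\;j\in\mathbb Z}\frac{N_{\eps\beta_0}(X_\eps)}{\eps}.
\end{equation}
The $O(\cdot)$ hides only a factor $2^{O(m)}\confC$.
\end{theorem}

\begin{remark}[The range of scales]
HSV print \eqref{eq:main} with $j\in\mathbb N$. For $\delta\le 1$, the difference amounts to one term. Indeed, candidates have utility in $[-1,1]$, so $X_\eps=\Xcand$ for all $\eps\ge2$. The terms with $\eps\ge4$ therefore sum to at most the term with $\eps=2$.

If all candidates have badness at most $1$, as happens when $m=1$, then likewise the terms with $\eps\ge2$ sum to at most the term with $\eps=1$, and we obtain the printed bound exactly. In general the term with $\eps=2$ is necessary: Appendix~\ref{app:example} gives a counterexample to the printed bound. The omission appears to be a slip of indexing, since the last lemma in HSV's proof involves $X_{2\eps}$ and the scales are shifted afterwards.
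\end{remark}

\xhdr{Corollary: Polynomial regret.}
The width dimension of HSV is defined by the condition $N_{\eps\beta_0}(X_\eps)\le\alpha\,\eps^{-d}$ for \emph{all} $\eps>0$, so it already covers the extra scales. Under this condition, taking $\delta=T^{-1/(d+2)}$ gives regret at most $(1+O(\alpha\log T))\,T^{(d+1)/(d+2)}$.

\section{Proof of the regret bound (Theorem~\ref{thm:main})}

\subsection{Analysis of the randomness}

Give each cell an independent \emph{tape} of $T$ i.i.d.\ entries. An entry consists of a uniformly random anchor of the cell and an outcome drawn for that anchor. When a cell is selected for the $n$-th time, the round is played according to the $n$-th entry of its tape. This does not change the distribution of the execution.

\begin{dfn}
The tape of a cell with $k\in\{1,2\}$ anchors is \emph{good} if, for every $n\le T$ and every anchor $a$, the estimate from the first $n$ entries satisfies
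$\|\hF(a)-F(a)\|_\infty\le k\,r(n)/2$.
An execution is \emph{clean} if every cell selected in it has a good tape.
\end{dfn}

\begin{lemma}\label{lm:clean}
An execution is clean with probability at least $1-4m\,T^{-6}$.
\end{lemma}
\begin{proof}
We use the inequality of \citet{Hoeffding}: if $n$ i.i.d.\ variables lie in an interval of length $1$ and have mean $-\gamma<0$, their sum is non-negative with probability at most $e^{-2n\gamma^2}$.

Fix a cell, an anchor $a$, a coordinate $\pi$ and $n\le T$. Put $\theta=F_\pi(a)+k\,r(n)/2$. Let $Y_s$ indicate that entry $s$ has anchor $a$, and let $Z_s$ indicate that its outcome is at least $\pi$. If $\hF_\pi(a)>\theta$, then $\theta<1$ and
\[
\textstyle\sum_{s\le n}Y_s\,(Z_s-\theta)\ge0.
\]
The summands are i.i.d., lie in $[-\theta,1-\theta]$, and have mean $(F_\pi(a)-\theta)/k=-r(n)/2$. So this event has probability at most $e^{-n\,r(n)^2/2}\le T^{-8}$. The lower deviation is symmetric; it includes the case that $a$ does not occur, when the sum is $0$. By a union bound, a given tape is bad with probability at most $4m\,T^{-7}$.

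A tape is not read before its cell is first selected. Hence the event that $C$ is ever selected is independent of the tape of $C$. At most $T$ cells are selected, so
\[
\Pr[\text{not clean}]\le\sum_C\Pr[\text{$C$ is selected}]\cdot4m\,T^{-7}\le4m\,T^{-6}.\qedhere
\]
\end{proof}

\subsection{Analysis of a clean execution}

Say that a composite cell \emph{represents} all of its points, and an atomic cell represents only its anchor. In either case a cell represents its anchors and the candidates in it. Let $\Delta(C)$ be the supremum of $\Delta(x)$ over the contracts that $C$ represents. Call a cell \emph{small} if its side is at most $1/(2m)$.

\begin{lemma}\label{lm:exec}
In a clean execution, the following hold for each cell $C$ and each $x$ that it represents.
\begin{itemize}
\item[(a)] If $C$ is active and has been selected $n\ge1$ times, then $I(C)\le U(x)+19\,b(x)\,r(n)$. If moreover $x$ is a candidate, then $I(C)\ge U(x)$.
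\item[(b)] If $C$ is selected for the $n$-th time in some round, then $\Delta(x)\le27\,b(x)\,r(n)$.
\item[(c)] If $C$ is small and the algorithm zooms in on it, then $\Delta(C)\le81\,\vw(C)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $r=r(n)$. If $C$ is atomic, then $|\hU-U(x)|\le\|v-x\|_1\,r/2\le r$, which gives both bounds. If $C$ is composite, then $W\le5r$ because $C$ is still active. Lemma~\ref{lm:bracket} now gives
\[
U(x)+(5-4b(x))\,r\;\le\; I(C)\;\le\; U(x)+2W+(5+4b(x))\,r\;\le\; U(x)+19\,b(x)\,r.
\]

(b) For $n=1$, we have $\Delta(x)\le2b(x)$ and $r(1)\ge1$. Let $n\ge2$. The active cells cover $\Xcand$, so by (a) the selected cell has index at least $\OPT$. By (a) again, $\Delta(x)\le19\,b(x)\,r(n-1)$, and $r(n-1)\le\sqrt2\,r(n)$.

(c) The corner $x^-$ lies below a candidate, so $\|x^-\|_1\le1$. As $C$ is small, $\|x^+\|_1\le3/2$. If the zoom-in follows the $n$-th selection of $C$, then
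\[
5\,r(n)<W\le\vw(C)+\bigl(\|v+x^+\|_1+\|v+x^-\|_1\bigr)\,r(n)\le\vw(C)+\tfrac92\,r(n).
\]
Thus $r(n)<2\,\vw(C)$. Now apply (b), with $b(x)\le3/2$ on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\eps=2^{-j}$, say that a cell has \emph{scale $\eps$} if $\eps/2<\Delta(C)\le\eps$. Let $M_\eps$ be the number of rounds in which such a cell is selected. Cells with $\Delta(C)\le\delta$ contribute at most $\delta T$ to the regret, so
\[
\textstyle R(T|\Xcand)\le\delta T+\sum_{\eps=2^{-j}\ge\delta}\eps\,\E[M_\eps].
\]
Fix $\eps$ and put $N=N_{\eps\beta_0}(X_\eps)$. It suffices to show that $\E[M_\eps]\le O(\log T)\,N/\eps^2$. We may assume that some cell has scale $\eps$. Then \eqref{eq:root} shows that $\eps<2(m+1)$ and that the root is counted by $N$, so $N\ge1$. By Lemma~\ref{lm:clean}, unclean executions contribute at most $4m=O(N/\eps^2)$ to $\E[M_\eps]$.

Consider a clean execution and a selected cell $C$ of scale $\eps$. By Lemma~\ref{lm:exec}(b), $C$ is selected at most $(54m)^2\confC\log(T)/\eps^2$ times, so it remains to count such cells. Suppose $C$ has a small parent $A$. Then $A$ intersects $X_\eps$, because any candidate in $C$ lies in $X_\eps$. Moreover, by Lemma~\ref{lm:exec}(c),
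\[
\eps/2<\Delta(C)\le\Delta(A)\le81\,\vw(A).
\]
So $A$ is counted by $N$, and there are at most $2^mN$ such cells $C$. A cell without a small parent has side greater than $1/(4m)$, and there are at most $32^m\le32^mN$ of those.\footnote{The minimal corner of a cell of side $1/K$ is $1/K$ times a non-negative integer vector with sum at most $K$. There are $\binom{K+m}{m}\le2^{K+m}$ such vectors; sum over $K<4m$.} Hence $M_\eps\le O(\log T)\,N/\eps^2$.
\end{proof}

\section{Conclusions}

The guarantee for \zooming\ rests on two properties of the tail vector $F$: it is monotone in the contract, and both value and payment are linear in it. The proof therefore applies to any model of worker behavior in which $F$ is monotone.

The example in the appendix shows that the algorithm can spend almost all rounds near a jump in utility, even when all nearby contracts are far from optimal. It would be interesting to find a selection rule that avoids this and retains the bound of Theorem~\ref{thm:main}.

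\appendix
\section{The scale $\eps=2$ cannot be dropped}\label{app:example}

We show that \eqref{eq:main} fails, for every choice of $\beta_0>0$, if the sum is restricted to $\eps\le1$. The proof of Theorem~\ref{thm:main} does not depend on this appendix.

\xhdr{The instance.}
Let $m=3$, and let outcomes $1,2,3$ have values $0,\,0.5,\,1$. There is one worker type. Effort levels $1,2,3$ cost $0,\,0.3,\,0.4$, and effort $e$ always yields outcome $e$. Ties go to the higher effort, so the worker never declines the task. Both assumptions hold. In increments, the candidates are
\[
x^*=(0,0,0.4)\qquad\text{and}\qquad(0.7,y,0)\ \text{ for }y\in[0.2,0.3].
\]
Contract $x^*$ induces effort $3$ and has utility $0.6$. Contract $z=(0.7,0.3,0)$ induces effort $2$ and has utility $-0.5$. The other candidates induce effort $1$ and have utility $-0.7$.

Thus $\OPT=0.6$, and $X_\eps=\{x^*\}$ for all $\eps\le1$. The only quadrant of the root that contains $x^*$ is $Q=[0,\frac12]^3$, which is atomic. So $N_{\eps\beta_0}(X_\eps)\le1$ for $\eps\le1$, and the restricted bound with $\delta=T^{-1/2}$ would give regret $O(\sqrt T\log T)$. We show that the regret is linear in $T$.

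\xhdr{Some index is always at least $0.9$.}
Fix a round of a clean execution, and let $C$ be an active cell containing $z$. Since $0.3$ is not a dyadic rational, $x^-_2<0.3$, so $C$ is composite. Since also $x^-_3=0$, the corner $x^-$ induces effort $1$. Using $x^+\succeq z$, we obtain
\[
V(x^-)=0,\qquad P(x^-)\le0.7,\qquad V(x^+)\ge0.5,\qquad P(x^+)\ge1.
\]
If $C$ has not been selected, its index is infinite. Otherwise $\hU\ge\min_\pm(\hV^\pm-\hP^\pm)$, so
\[
I(C)\ge\min\bigl\{2\hV^+-\hV^--\hP^-,\;\;\hV^++\hP^+-2\hP^-\bigr\}+5\,r(n).
\]
If both anchors have been posted, the estimates are exact. Then the minimum is at least $0.1$, and $5\,r(n)\ge W\ge0.8$. If an anchor $a$ has not been posted, then $\hF_1(a)=0$ while $F_1(a)=1$, so cleanness forces $r(n)\ge1$, and the minimum is at least $-2$. In both cases $I(C)\ge0.9$.

\xhdr{The regret.}
The root and $Q$ both represent $x^*$, so by Lemma~\ref{lm:exec}(a) their indices are at most $0.6+19\,r(n)$. Hence each is selected $O(\log T)$ times. Every other activated cell lies in $\{x:x_1\ge\frac12\}$, where $U\le\frac12$ and so $\Delta\ge0.1$. Since $\Delta\ge-0.4$ everywhere, Lemma~\ref{lm:clean} gives $R(T|\Xcand)\ge0.1\,T-O(\log T)$.

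\end{document}
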